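\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tT}{\widetilde T}
\newcommand{\tM}{\widetilde M}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Erg}{\operatorname{Erg}}
\newcommand{\Ptop}{P^*_{\mathrm{top}}}
\newcommand{\ress}{r_{\mathrm{ess}}}
\newcommand{\size}[1]{\langle #1\rangle}

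\begin{document}

\title[A pointwise proof of the Baladi--Castorrini bound]
{A pointwise proof of the Baladi--Castorrini bound for piecewise expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baladi and Castorrini estimated the essential spectral radius, on Sobolev
spaces, of weighted transfer operators of piecewise expanding maps in any
dimension, by means of a subadditive pressure. We give a short proof of their
theorem. The Sobolev norm is measured by pointwise moduli of continuity, which
obey a chain rule, and the discontinuities are controlled by a one-variable
Hardy inequality. The resulting estimate implies both their bound and the
earlier bound of Thomine, and only requires $\CC^1$ branches. We also give a
short argument for the accompanying variational principle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Transfer Operators of Piecewise Expanding Maps}
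Let $T$ be a piecewise expanding map of a compact manifold $M$, and let
$g:M\to\bC$ be a piecewise H\"older weight. Many ergodic properties of $T$ can
be read from the spectrum of the \emph{transfer operator}
\[
\LL_g\varphi(x)=\sum_{Ty=x}g(y)\varphi(y)\, ,
\]
once its \emph{essential spectral radius} $\ress$ on some Banach space is under
control. In dimension at least two, expansion alone is not enough
\cite{Tsu,Buz}: one must take into account the number of cylinders which meet
at a point, the ``complexity at the beginning.''

On the Sobolev spaces $\HH^t_p$ with $0<t<1/p$, Thomine \cite{Tho}, building on
Baladi--Gou\"ezel \cite{BG}, bounded $\ress$ using this complexity and the number
of preimages, the ``complexity at the end.'' The main theorem of Baladi and
Castorrini \cite[Thm~2.10]{BC} has a topological pressure in place of the latter.

The proof in \cite{BC} works in charts, with a norm which is rescaled
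(``zoomed'') for each iterate. It combines Triebel's localisation principle,
Strichartz's theorem on characteristic functions as multipliers, Thomine's
count of the intersections of cylinders with lines, a local Lasota--Yorke
inequality and the fragmentation and reconstitution lemmas from \cite{Ba}, and
bounded distortion.

\subsection{Outline of the Results}
We prove the whole of \cite[Thm~2.10]{BC}, restated as Theorem~\ref{main},
without any of these tools. The idea is to attach to $\varphi$ a modulus of
continuity $\omega_x$ at each point, so that
\[
|\varphi(x)-\varphi(y)|\le\omega_x(r)+\omega_y(r)\, ,\qquad r=\dist(x,y)\, .
\]
One can then write down a modulus for $\LL^n_g\varphi$, much as one
differentiates $\LL_g^n\varphi$ in the smooth case (Lemma~\ref{branch}). The
jumps add a single term, involving the distance to the boundary of a cylinder,
which we estimate by comparing the values of $\varphi$ at distances $u$ and $2u$
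from the boundary (Lemma~\ref{hardy}). H\"older's inequality on the set of
preimages concludes.

We use four classical results, all stated in \S\ref{sob}. Two of them serve only
to identify the norm with the usual one, and the other two (compact embedding and
Hennion's theorem) are also used in \cite{BC}. None of them concerns cutoffs or
changes of variables. The argument gives the finer bound \eqref{finer}, which
also contains Thomine's.

For completeness we also reprove the second, independent, result of \cite{BC},
a variational principle (Theorem~\ref{vp}; see Remark~\ref{conv} for the class
of measures).

\subsection{Relation to Earlier Work}
Describing Sobolev functions by two-point inequalities is an idea of
Haj\l asz \cite{Haj}. Our moduli are a monotone version of the fractional
Haj\l asz gradients of Koskela--Yang--Zhou \cite{KYZ}, who used them to study
composition with quasiconformal maps. Lemma~\ref{equiv} is essentially a special
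case of \cite[Thm~1.2]{KYZ}; we include a proof. Fractional Hardy inequalities,
and their link with multiplication by characteristic functions, are well known
\cite{FJ,Tri,IV}, and the absorption argument in Lemma~\ref{hardy} is a standard
one. What matters for us is that the leading constant does not depend on the
hypersurface. In dynamics, the closest arguments are those of Keller \cite{Kel}
and Saussol \cite{Sau}, who estimate oscillations branch by branch, on other
spaces. As in \cite{BG,Tho,BC}, we exploit that an $n$-cylinder has $O(n)$ faces.
Our contribution is to combine these ideas into a proof on $\HH^t_p$.

\subsection{Outline of the Paper}
Section~\ref{setting} contains the definitions and statements.
Theorem~\ref{main} is proved in Section~\ref{proofmain}, and Theorem~\ref{vp} in
Section~\ref{proofvp}. Neither proof uses the other.

\section{Setting, Definitions, and Statement of Results}\label{setting}

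\subsection{Piecewise Expanding Maps}
Let $M$ be a compact connected $\CC^\infty$ Riemannian manifold of dimension
$d\ge1$, possibly with boundary. We view it inside a closed connected Riemannian
manifold $\tM$ of the same dimension, and we extend functions on $M$ by zero.
The norm of $L_p$ is denoted by $\|\cdot\|_p$. Fix $\alpha>0$ and
$\bar\alpha\ge1$. (In \cite{BC}, $\bar\alpha>1$ and $\alpha\le\bar\alpha$.)

\begin{definition}\label{def}
A map $T:M\to M$ is \emph{piecewise $\CC^{\bar\alpha}$ expanding} if there are
finitely many disjoint open\footnote{Open in $\tM$. If they are only open in $M$,
remove $\partial M$ from them. This does not change the operator, and does not
increase the bounds in Theorem~\ref{main}.} sets $O_i\subset M$, $i\in I$, whose
union has full measure in $M$, with the following properties. The set
$\partial\OO=\bigcup_i\partial O_i$ is a finite union of compact $\CC^1$
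hypersurfaces with boundary. Each $T|_{O_i}$ extends to a $\CC^{\bar\alpha}$
diffeomorphism $\tT_i$ from a neighbourhood of $\overline{O_i}$ onto an open
subset of $\tM$, with $\sup\|(D\tT_i)^{-1}\|<1$.

A function $g:M\to\bC$ is \emph{piecewise $\CC^\alpha$} if each $g|_{O_i}$ has a
$\CC^\alpha$ extension to a neighbourhood of $\overline{O_i}$. It is allowed to
vanish.
\end{definition}

The \emph{$n$-cylinders} $O_\bi=\bigcap_{k=0}^{n-1}T^{-k}O_{i_k}$, $\bi\in I^n$,
are open and disjoint, and they cover almost all of $M$. Empty cylinders are
ignored. For $0\le k\le n$, the map
$\tT^k_\bi=\tT_{i_{k-1}}\circ\dots\circ\tT_{i_0}$ is a diffeomorphism on a
neighbourhood of $\overline{O_\bi}$, equal to $T^k$ on $O_\bi$. On the union of
the $n$-cylinders, put
\[
g^{(n)}=\prod_{k=0}^{n-1}g\circ T^k\, ,\qquad J_n=|\det DT^n|\, ,\qquad
\nu_n=\|(DT^n)^{-1}\|\le 1\, .
\]
Sums over $T^ny=x$ are restricted to points $y$ in this union. Thus, for
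$\varphi\in L_p(M)$, we have
$\LL^n_g\varphi(x)=\sum_{T^ny=x}g^{(n)}(y)\varphi(y)$ almost everywhere.

\subsection{Pressure and Complexity}
Let $f_n\ge0$ be bounded functions, defined on the $n$-cylinders, with
$f_{n+m}\le f_n\cdot f_m\circ T^n$. Their \emph{pressure} on a set $E\subset M$
and their \emph{weighted complexity at the beginning} are\footnote{In \cite{BC}
the suprema are over $\overline{O_\bi}$. This is the same if $f_n|_{O_\bi}$ is
extended by continuity. Any other choice of boundary values can only increase
the bounds in Theorem~\ref{main}.}
\begin{align*}
\Ptop(\{\log f_n\},E)&=\limsup_{n\to\infty}\frac1n\log
\sum_{\bi\in I^n:\ \overline{O_\bi}\cap E\ne\emptyset}\ \sup_{O_\bi}f_n\, ,\\
D^b(\{\log f_n\})&=\lim_{n\to\infty}\frac1n\log\,\max_{x\in M}
\sum_{\bi\in I^n:\ \overline{O_\bi}\ni x}\ \sup_{O_\bi}f_n\, .
\end{align*}
The second limit exists by submultiplicativity. So does the first when $E=M$,
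in which case we omit $E$. For $f_n\equiv1$, the second quantity is the
\emph{complexity at the beginning} $D^b(T)$.

\subsection{The Essential Spectral Radius (Theorem~\ref{main})}
Fix $1<p<\infty$, and set
\[
q=\frac p{p-1}\, ,\qquad f_{n,\tau}=|g^{(n)}|\,J_n^{1/p}\,\nu_n^{\tau}\, ,
\quad\tau\ge0\, .
\]
The Sobolev space $\HH^t_p=\HH^t_p(M)$ is recalled in \S\ref{sob}.

\begin{thm}[{Baladi--Castorrini \cite[Thm~2.10]{BC}}]\label{main}
Let $T$ and $g$ be as in Definition~\ref{def}, and let $0<t<\min\{1/p,\alpha\}$.
Then $\LL_g$ is bounded on $\HH^t_p$ and, for every $s\in[0,t]$,
\begin{equation}\label{bound}
\ress(\LL_g|_{\HH^t_p})\le
\exp\Bigl(\frac1pD^b(\{\log\nu_n^s\})+\frac1q\Ptop(\{q\log f_{n,t-s}\})\Bigr)\, .
\end{equation}
In particular, taking $s=0$, the essential spectral radius is at most
\[
R^{t,p}_*(g)=\exp\Bigl(\frac1pD^b(T)+\frac1q\Ptop(\{q\log f_{n,t}\})\Bigr)\, .
\]
The spectral radius of $\LL_g$ on $L_p(M)$ is at most $R^{0,p}_*(g)$.
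\end{thm}

We shall in fact work with the quantities
\[
A_n(s)=\max_{x\in M}\Bigl(\sum_{\bi\in I^n:\ \overline{O_\bi}\ni x}
\sup_{O_\bi}\nu_n^{sp}\Bigr)^{1/p}\, ,\qquad
B_n(\tau)=\sup_{x\in M}\Bigl(\sum_{T^ny=x}f_{n,\tau}(y)^q\Bigr)^{1/q}\, ,
\]
and prove that
\begin{equation}\label{finer}
\ress(\LL_g|_{\HH^t_p})\le\liminf_{n\to\infty}\bigl(A_n(s)B_n(t-s)\bigr)^{1/n}\, ,
\qquad \|\LL_g^n\|_{L_p\to L_p}\le B_n(0)\, .
\end{equation}

\begin{remark}[Comparing with Thomine's Bound]
Let $D^b_n$ and $D^e_n$ be the largest numbers of sets $\overline{O_\bi}$,
respectively $\overline{T^nO_\bi}$, with $\bi\in I^n$, having a common point.
Then $A_n(0)=(D_n^b)^{1/p}$ and $B_n(t)\le(D^e_n)^{1/q}\sup f_{n,t}$. So
\eqref{finer} also implies the bound of \cite{Tho}, with no assumption on the
boundary entropy.
\end{remark}

\subsection{Variational Principle (Theorem~\ref{vp})}
For the next statement only, assume that the maximal diameter of the
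$n$-cylinders tends to zero. This is a standing assumption in \cite{BC}, where it
is arranged by refining the partition. Let $\Erg_0(T)$ be the set of ergodic
invariant probability measures with $\mu(\partial\OO)=0$. For such a measure,
$h_\mu(T)$ is the entropy and $\chi_\mu=-\lim_n\frac1n\int\log\nu_n\D\mu$ is the
smallest Lyapunov exponent.

\begin{thm}[{See \cite[Thm~2.17]{BC}}]\label{vp}
Let $G$ be piecewise $\CC^\alpha$, let $t\ge0$, and put $f_n=|G^{(n)}|\nu_n^t$.
If $\Ptop(\{\log f_n\},\partial\OO)<\Ptop(\{\log f_n\})$, then
\[
\Ptop(\{\log f_n\})=\max_{\mu\in\Erg_0(T)}
\Bigl\{h_\mu(T)+\int\log|G|\D\mu-t\chi_\mu\Bigr\}\, .
\]
\end{thm}

\section{Proof of Theorem~\ref{main} on the Essential Spectral Radius}
\label{proofmain}

In this section $p$, $t$, and $s$ are as in Theorem~\ref{main}, and
$\beta=\min\{\alpha,1\}>t$.

\subsection{Sobolev Spaces and Pointwise Moduli}\label{sob}
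The space $H^t_p(\bR^d)$ has the norm $\|(1-\Delta)^{t/2}\varphi\|_p$. Fix
finitely many smooth charts $\kappa_j$ of $\tM$, and smooth functions $\theta_j$,
compactly supported in their domains, with $\sum_j\theta_j=1$ on $M$. Then
$\HH^t_p$ consists of those $\varphi\in L_p(M)$ for which
\[
\|\varphi\|_{\HH^t_p}=\sum_j\|(\theta_j\varphi)\circ\kappa_j^{-1}\|_{H^t_p(\bR^d)}
<\infty\, .
\]
For a measurable function $a:(0,\infty)\to[0,\infty]$, set
\[
\size a=\Bigl(2t\int_0^\infty a(r)^2\,\frac{\mathrm{d}r}{r^{1+2t}}\Bigr)^{1/2}\, .
\]
This weighted $L_2$ norm satisfies, for $c,\delta>0$,
\begin{equation}\label{rules}
\size{a(c\,\cdot)}=c^t\size a\, ,\qquad
\size{\one_{[\delta,\infty)}}=\delta^{-t}\, ,\qquad
\size{\min\{1,r^\beta\}}<\infty\, .
\end{equation}

Here are the results that we quote.
\begin{itemize}
\item[(a)] (Strichartz \cite[Thm~I.2.3]{Str}; valid for $0<t<1$, $1<p<\infty$.)
For $\varphi\in L_p(\bR^d)$, let $o_x(r)$ be the mean of $|\varphi-\varphi(x)|$
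over the ball $B(x,r)$. Then $\|\varphi\|_{H^t_p(\bR^d)}$ is comparable to
$\|\varphi\|_p+\|x\mapsto\size{o_x}\|_p$, infinite values included.
\item[(b)] (Fefferman--Stein \cite{FS}.) The Hardy--Littlewood maximal operator
$\MM$ on $\bR^d$ satisfies
$\|(\sum_k(\MM w_k)^2)^{1/2}\|_p\le C_{d,p}\|(\sum_k|w_k|^2)^{1/2}\|_p$.
\item[(c)] (Rellich.) The inclusion $\HH^t_p\subset L_p(M)$ is compact.
\item[(d)] (Hennion \cite[Cor.~1]{Hen}.) Let $\LL$ be a bounded operator on a
Banach space with norm $\|\cdot\|$, compactly embedded in a space with norm
$|\cdot|$. If $\|\LL^n\varphi\|\le r_n\|\varphi\|+K_n|\varphi|$ for all $n$ and
$\varphi$, then $\ress(\LL)\le\liminf_n r_n^{1/n}$.
\end{itemize}

Below, each of $N$ and $N'$ stands for either $\tM$ or $\bR^d$.

\begin{definition}[Moduli]
A \emph{modulus} for $\varphi\in L_p(N)$ is a Borel function
$(x,r)\mapsto\omega_x(r)\in[0,\infty]$ on $N\times(0,\infty)$, nondecreasing in
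$r$, such that
\[
|\varphi(x)-\varphi(y)|\le\omega_x(r)+\omega_y(r)\, ,\qquad r=\dist(x,y)\, ,
\]
for all distinct $x,y$ outside a null set. We put
$[\varphi]=\inf_\omega\|x\mapsto\size{\omega_x}\|_p$.
\end{definition}

A sum of moduli is a modulus for the sum of the functions. Also, the defining
inequality holds for every $r\ge\dist(x,y)$, so the second identity in
\eqref{rules} gives
\begin{equation}\label{twopoint}
|\varphi(x)-\varphi(y)|\le\dist(x,y)^t\bigl(h(x)+h(y)\bigr)\, ,
\quad\text{where }h(x)=\size{\omega_x}\, ,
\end{equation}
for all distinct $x,y$ outside a null set.

\subsection{Toolbox}
The first lemma deals at once with the composition, the weight, and the cutoff.

\begin{lemma}[Chain Rule for One Branch]\label{branch}
Let $O\subset N$ be open and relatively compact, let $S$ be a $\CC^1$
diffeomorphism from a neighbourhood of $\overline O$ onto an open subset of $N'$,
and let $\gamma:O\to\bC$ be $\beta$-H\"older. For $y\in O$, put
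$\nu(y)=\|(D_yS)^{-1}\|$ and $\delta(y)=\dist(y,\partial O)$. There is
$K=K(O,S,\gamma)$ with the following property. If $\omega$ is a modulus for
$\varphi$, then the function $\psi$ equal to $(\gamma\varphi)\circ S^{-1}$ on
$S(O)$, and to zero elsewhere, has a modulus $\omega'$ with $\omega'_x=0$ for
$x\notin S(O)$, and
\[
\size{\omega'_{Sy}}\le2|\gamma(y)|\,\nu(y)^t
\Bigl(\size{\omega_y}+\frac{|\varphi(y)|}{\delta(y)^t}\Bigr)+K|\varphi(y)|\, ,
\qquad y\in O\, .
\]
\end{lemma}

\begin{proof}
The function $\|DS^{-1}\|$ is positive and continuous near the compact set
$S(\overline O)$. So there is $\rho\in(0,1)$ such that, for every $y\in O$, the
map $S^{-1}$ is defined on $B(Sy,\rho)$ and satisfies $\|DS^{-1}\|\le2\nu(y)$
there. Integrating along a shortest geodesic, we get
\begin{equation}\label{lip}
\dist(y,S^{-1}x')\le2\nu(y)\dist(Sy,x')\, ,\qquad y\in O\, ,\ x'\in B(Sy,\rho)\, .
\end{equation}
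For a large constant $K'$, define $\omega'_x=0$ if $x\notin S(O)$, and
\[
\omega'_{Sy}(r)=|\gamma(y)|\,\omega_y(2\nu(y)r)
+|\gamma(y)\varphi(y)|\,\one_{\{2\nu(y)r\ge\delta(y)\}}
+K'|\varphi(y)|\min\{1,r^\beta\}\, ,
\]
with $0\cdot\infty=0$. The bound on $\size{\omega'_{Sy}}$ is immediate from
\eqref{rules}. To check that $\omega'$ is a modulus, take distinct $x,x'$ outside
the image of the null set of $\omega$, and let $r=\dist(x,x')$. We may assume
that $x=Sy$ with $y\in O$.

If $r\ge\rho$, the third term gives $|\psi(x)|\le\omega'_x(r)$ and
$|\psi(x')|\le\omega'_{x'}(r)$, provided $K'\rho^\beta\ge\sup|\gamma|$. So let
$r<\rho$, and put $y'=S^{-1}x'$.

If $y'\notin O$, then $\psi(x')=0$, and
$\delta(y)\le\dist(y,y')\le2\nu(y)r$ by \eqref{lip}. Thus the second term of
$\omega'_x(r)$ equals $|\psi(x)-\psi(x')|$.

If $y'\in O$, we may assume by symmetry that $|\gamma(y)|\le|\gamma(y')|$. By
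\eqref{lip}, we have $\dist(y,y')\le2r\min\{\nu(y),\nu(y')\}$. Hence, for $K'$
large enough,
\begin{align*}
|\psi(x)-\psi(x')|
&\le|\gamma(y)|\,|\varphi(y)-\varphi(y')|+|\gamma(y)-\gamma(y')|\,|\varphi(y')|\\
&\le|\gamma(y)|\,\omega_y(2\nu(y)r)+|\gamma(y')|\,\omega_{y'}(2\nu(y')r)
+K'r^\beta|\varphi(y')|\, ,
\end{align*}
which is at most $\omega'_x(r)+\omega'_{x'}(r)$.
\end{proof}

\begin{lemma}[Moduli Measure the Sobolev Norm]\label{equiv}
For $\varphi\in L_p(M)$, the quantities $\|\varphi\|_{\HH^t_p}$ and
$\|\varphi\|_p+[\varphi]$ are comparable, infinite values included.
\end{lemma}

\begin{proof}
We first prove the same statement on $\bR^d$, using (a). Let $|x-y|=r$. Averaging
$|\varphi(x)-\varphi(y)|\le|\varphi(x)-\varphi(z)|+|\varphi(z)-\varphi(y)|$ over
$z\in B(x,r)$ gives $|\varphi(x)-\varphi(y)|\le4^d(o_x(u)+o_y(u))$ for all
$u\in[2r,4r]$. Therefore
\[
\omega_x(r)=\frac{4^d}{\log2}\int_0^{4r}o_x(u)\frac{\mathrm{d}u}u
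=\frac{4^d}{\log2}\int_0^4o_x(cr)\frac{\mathrm{d}c}c
\]
is a modulus, and $\size{\omega_x}\le C\size{o_x}$ by Minkowski's inequality and
\eqref{rules}. Conversely, given a modulus $\omega$, put
$w_k(x)=2^{-kt}\omega_x(2^k)$ for $k\in\bZ$. By monotonicity,
$\sum_kw_k(x)^2\le C\size{\omega_x}^2$ and, for almost every $x$,
\[
r^{-t}o_x(r)\le2\bigl(w_k(x)+\MM w_k(x)\bigr)\, ,\qquad 2^{k-1}<r\le2^k\, .
\]
So (b) gives $\|x\mapsto\size{o_x}\|_p\le C[\varphi]$.

Next, if $\gamma$ has compact support in $O$ in Lemma~\ref{branch}, then
$|\gamma|\delta^{-t}$ is bounded, so that $\varphi\mapsto\psi$ is bounded for
$\|\cdot\|_p+[\,\cdot\,]$. Apply this with $S=\kappa_j$ and $\gamma=\theta_j$ to
get $\|\varphi\|_{\HH^t_p}\le C(\|\varphi\|_p+[\varphi])$. For the reverse
inequality, apply it to $(\theta_j\varphi)\circ\kappa_j^{-1}$, with
$S=\kappa_j^{-1}$ and a smooth cutoff $\gamma$ equal to $1$ on
$\kappa_j(\operatorname{supp}\theta_j)$, and sum over $j$.
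\end{proof}

It remains to control the term $|\varphi|\delta^{-t}$. Call \emph{sheet} a compact
subset of an embedded $\CC^1$ hypersurface of $\tM$ (without boundary, not
necessarily compact) which has a continuous unit normal field. A compact $\CC^1$
hypersurface with boundary is locally part of a $\CC^1$ graph, so it is a finite
union of sheets.

\begin{lemma}[Hardy Inequality]\label{hardy}
There is $C_0$, depending only on $t$ and $p$, such that for every sheet $\Gamma$
and every neighbourhood $U$ of $\Gamma$ there is $K=K(\Gamma,U)$ with
\[
\|\varphi\,\dist(\cdot,\Gamma)^{-t}\|_p\le C_0\|\one_Uh\|_p+K\|\varphi\|_p
\]
for all $\varphi,h\in L_p(\tM)$ related as in \eqref{twopoint}.
\end{lemma}

\begin{proof}
Along the hypersurface containing $\Gamma$, choose a $\CC^1$ unit vector field
$\xi$ uniformly close to the normal, and set $\Phi(z,u)=\exp_z(u\,\xi(z))$. On the
compact set $\Gamma\times\{0\}$, the map $\Phi$ is injective and its derivative
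is close to an isometry. By the inverse function theorem, there are a
neighbourhood $W$ of $\Gamma$ in the hypersurface and $\rho>0$ such that $\Phi$
is a diffeomorphism from $W\times(-2\rho,2\rho)$ onto an open set $V\subset U$,
with Jacobian in $[1/2,2]$ and $\|D\Phi^{-1}\|\le2$. Take $\eta\in(0,\rho/2)$
such that $V$ contains the $\eta$-neighbourhood of $\Gamma$. For $x=\Phi(z,u)$ in
that neighbourhood, integrating $\mathrm{d}u$ along a shortest path to $\Gamma$
gives
\begin{equation}\label{tube}
|u|\le2\dist(x,\Gamma)<\rho\, .
\end{equation}

Write $\hat\varphi=\varphi\circ\Phi$ and $\hat h=h\circ\Phi$. The points
$\Phi(z,u)$ and $\Phi(z,2u)$ are at distance at most $|u|$. So \eqref{twopoint}
gives, almost everywhere on $W\times(-\rho,\rho)$,
\[
|u|^{-t}|\hat\varphi(z,u)|\le|u|^{-t}|\hat\varphi(z,2u)|+\hat h(z,u)+\hat h(z,2u)\, .
\]
For $\epsilon>0$, let $Q_\epsilon<\infty$ be the $L_p$ norm of the left-hand side
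on $\{\epsilon<|u|<\rho\}$. The substitution $u'=2u$ yields
\[
Q_\epsilon\le2^{t-1/p}\bigl(Q_\epsilon+\rho^{-t}\|\hat\varphi\|_p\bigr)
+2\|\hat h\|_p\, .
\]
Since $t<1/p$, we obtain
$Q_\epsilon\le(1-2^{t-1/p})^{-1}(2\|\hat h\|_p+\rho^{-t}\|\hat\varphi\|_p)$.
Letting $\epsilon\to0$, and using \eqref{tube} and the bounds on the Jacobian, we
get the required estimate on the $\eta$-neighbourhood of $\Gamma$. Elsewhere,
$\dist(\cdot,\Gamma)^{-t}\le\eta^{-t}$.
\end{proof}

\subsection{The Lasota--Yorke Inequality}

\begin{prop}\label{LY}
We have $\|\LL^n_g\varphi\|_p\le B_n(0)\|\varphi\|_p$ for $\varphi\in L_p(M)$.
Moreover, there are constants $C$ and $K_n$, with $C$ independent of $n$, such that
\[
[\LL_g^n\varphi]\le C\,n\,A_n(s)B_n(t-s)\,[\varphi]+K_n\|\varphi\|_p\, ,
\qquad\varphi\in\HH^t_p\, ,\ n\ge1\, .
\]
\end{prop}

\begin{proof}
Fix $n$. The value of $K_n$ may change from line to line, but it never depends on
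$\varphi$ or on its modulus. For functions $w,u\ge0$ on the $n$-cylinders,
H\"older's inequality gives
\[
\Bigl(\sum_{T^ny=x}(wu)(y)\Bigr)^p\le
\Bigl(\sum_{T^ny=x}(wJ_n^{1/p})(y)^q\Bigr)^{p/q}
\sum_{T^ny=x}\frac{u(y)^p}{J_n(y)}\, .
\]
The integral over $x$ of the last sum is $\|u\|_p^p$. Thus
\begin{equation}\label{holder}
\Bigl\|x\mapsto\sum_{T^ny=x}(wu)(y)\Bigr\|_p\le
\sup_x\Bigl(\sum_{T^ny=x}(wJ_n^{1/p})(y)^q\Bigr)^{1/q}\|u\|_p\, .
\end{equation}
Taking $w=|g^{(n)}|$ and $u=|\varphi|$ proves the first claim.

Now let $\omega$ be a modulus for $\varphi$ such that $h(y)=\size{\omega_y}$ is in
$L_p$, and put
\[
v(y)=h(y)+|\varphi(y)|\dist(y,\partial O_\bi)^{-t}\, ,\qquad y\in O_\bi\, ,\ \bi\in I^n\, .
\]
Apply Lemma~\ref{branch} to each cylinder $O_\bi$, with $S=\tT^n_\bi$ and the
$\beta$-H\"older weight $\gamma=g^{(n)}|_{O_\bi}$, and add up. We obtain a modulus
$\omega'$ for $\LL^n_g\varphi$ with
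\[
\size{\omega'_x}\le\sum_{T^ny=x}\bigl(2|g^{(n)}|\nu_n^t\,v+K_n|\varphi|\bigr)(y)\, .
\]
Use \eqref{holder} with $(w,u)=(|g^{(n)}|\nu_n^{t-s},\nu_n^sv)$ and with
$(w,u)=(1,|\varphi|)$:
\begin{equation}\label{end}
[\LL^n_g\varphi]\le2B_n(t-s)\,\|\nu_n^sv\|_p+K_n\|\varphi\|_p\, .
\end{equation}

To estimate $v$, write $\partial\OO$ as a union of sheets
$\Gamma_1,\dots,\Gamma_L$. If $y\in\partial O_\bi$, then
$\tT^k_\bi y\in\overline{O_{i_k}}$ for all $k<n$. Since $y\notin O_\bi$, one of
these points lies in $\partial O_{i_k}$. Hence $\partial O_\bi$ is covered by the
$Ln$ sets
\[
\overline{O_\bi}\cap(\tT^k_\bi)^{-1}\Gamma_\ell\, ,\qquad 0\le k<n\, ,\ 1\le\ell\le L\, .
\]
They are sheets, because $\tT^k_\bi$ is a $\CC^1$ diffeomorphism near
$\overline{O_\bi}$, and $\dist(\cdot,\partial O_\bi)^{-t}$ is at most the sum of
$\dist(\cdot,\Gamma)^{-t}$ over these sheets $\Gamma$. So, for any neighbourhood
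$U_\bi$ of $\overline{O_\bi}$, Lemma~\ref{hardy} gives
\begin{equation}\label{cyl}
\|\one_{O_\bi}v\|_p\le(1+C_0Ln)\|\one_{U_\bi}h\|_p+K_n\|\varphi\|_p\, .
\end{equation}
There are finitely many compact sets $\overline{O_\bi}$, $\bi\in I^n$. We may thus
fix the $U_\bi$ so small that some of them have a common point only if the
corresponding $\overline{O_\bi}$ do. With $a_\bi=\sup_{O_\bi}\nu_n^s$, this
implies $\sum_\bi a_\bi^p\one_{U_\bi}\le A_n(s)^p$. Multiplying \eqref{cyl} by
$a_\bi$ and taking the $\ell^p$ norm over $\bi$, we find
\[
\|\nu_n^sv\|_p\le(1+C_0Ln)A_n(s)\|h\|_p+K_n\|\varphi\|_p\, .
\]
Insert this into \eqref{end}, and take the infimum over $\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{equiv} and Proposition~\ref{LY},
\[
\|\LL^n_g\varphi\|_{\HH^t_p}\le C'\,n\,A_n(s)B_n(t-s)\|\varphi\|_{\HH^t_p}
+K'_n\|\varphi\|_p\, ,
\]
with $C'$ independent of $n$. So $\LL_g$ is bounded on $\HH^t_p$, and (c) and (d)
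give the first bound in \eqref{finer}. The second is part of
Proposition~\ref{LY}. Finally, $\nu_n^{sp}\le\nu_n^s$, and a point has at most one
preimage under $T^n$ in each $n$-cylinder. Therefore
\[
A_n(s)^p\le\max_{x\in M}\sum_{\bi\in I^n:\ \overline{O_\bi}\ni x}\sup_{O_\bi}\nu_n^s\, ,
\qquad B_n(\tau)^q\le\sum_{\bi\in I^n}\sup_{O_\bi}f_{n,\tau}^q\, .
\]
With these inequalities, \eqref{finer} gives \eqref{bound} and, since
$D^b(T)\ge0$, the bound on the spectral radius on $L_p(M)$. \qed

\section{Proof of Theorem~\ref{vp} on the Variational Principle}\label{proofvp}

We keep the strategy of \cite{BC}, which comes from Buzzi--Sarig \cite{BS}: take an
equilibrium state for the symbolic dynamics, and show that it does not charge the
boundary. That step is short if it is carried out on the shift space itself.

\subsection{Symbolic Dynamics}
For $a\in I^{\bZ_+}$, write $a|n=(a_0,\dots,a_{n-1})$. Let $\Sigma$ be the set of
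those $a$ with $O_{a|n}\ne\emptyset$ for all $n$. It is compact and invariant
under the shift $\sigma$. Put $\Sigma_\bi=\{a\in\Sigma\mid a|n=\bi\}$ for
$\bi\in I^n$. The formula $\{\pi(a)\}=\bigcap_n\overline{O_{a|n}}$ defines a
continuous map $\pi:\Sigma\to M$, with $\pi(\sigma a)=\tT_{a_0}\pi(a)$. Let
$Z=\pi^{-1}(\partial\OO)$, and let $X$ be the set of points whose forward orbit
avoids $\partial\OO$. Then $\pi$ is a Borel conjugacy from
$\Sigma\setminus\bigcup_{k\ge0}\sigma^{-k}Z$ onto $X$, whose inverse is the
itinerary map.

Let $\phi_n(a)$ be the value at $\pi(a)$ of the continuous extension of
$f_n|_{O_{a|n}}$. The $\phi_n$ are continuous, and
$0\le\phi_{n+m}\le\phi_n\cdot\phi_m\circ\sigma^n$. Since $X$ has full Lebesgue
measure, it is dense, so $\max_{\Sigma_\bi}\phi_n=\sup_{O_\bi}f_n$. For continuous
nonnegative submultiplicative sequences on a subshift, the theorem of
Cao--Feng--Huang \cite[Thm~1.1 and \S4]{CFH} states that
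\begin{equation}\label{cfh}
\lim_n\frac1n\log\sum_{\bi\in I^n}\max_{\Sigma_\bi}\phi_n=\sup_mF(m)\, ,\quad
F(m)=h_m(\sigma)+\inf_n\frac1n\int\log\phi_n\D m\, ,
\end{equation}
where $m$ ranges over the $\sigma$-invariant probability measures. In our case, the
left-hand side is $P=\Ptop(\{\log f_n\})$, which is finite by hypothesis.

\subsection{Proof of Theorem~\ref{vp}}
The conjugacy identifies $\Erg_0(T)$ with the set of ergodic $m$ such that
$m(Z)=0$, and it turns the expression to be maximised into $F(m)$. The function
$F$ is affine and upper semicontinuous, so \eqref{cfh} provides an ergodic $m$
with $F(m)=P$. It suffices to show that $m(Z)=0$.

Choose $c$ with $\Ptop(\{\log f_n\},\partial\OO)<c<P$, and put
\[
Z_n=\{a\in Z\mid m(\Sigma_{a|n})\le e^{-cn}\phi_n(a)\}\, .
\]
By the theorems of Shannon--McMillan--Breiman and Kingman,
$\frac1n\log(\phi_n(a)/m(\Sigma_{a|n}))$ tends to $P$ for $m$-almost every $a$.
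Hence $m(Z_n)\to m(Z)$. On the other hand, covering $Z_n$ by the sets $\Sigma_\bi$
which meet it, we get
\[
m(Z_n)\le e^{-cn}\sum_{\bi\in I^n:\ \overline{O_\bi}\cap\partial\OO\ne\emptyset}
\ \sup_{O_\bi}f_n\longrightarrow0\, .
\]
Thus $m(Z)=0$. \qed

\begin{remark}[Measures Charging the Boundary]\label{conv}
In \cite{BC}, the supremum is written over all ergodic measures. This needs a
convention, since Definition~\ref{def} leaves $T$ arbitrary, and $DT$ undefined, on
$\partial\OO$. For instance, take $x\mapsto2x$ on the two-torus, cut into dyadic
squares, with $G=1$ and $t=0$. The pressure is $\log4$ and the boundary pressure is
$\log2$, but $T$ can be redefined on one edge so as to have entropy $\log5$ there.
Suppose instead that the boundary values come from the branches, in the sense that
$\mu=\pi_*m$ for a $\sigma$-invariant $m$ with $T\circ\pi=\pi\circ\sigma$ and
$f_n\circ\pi=\phi_n$ almost everywhere. Then $h_\mu(T)\le h_m(\sigma)$, and
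\eqref{cfh} shows that including $\mu$ does not change the maximum in
Theorem~\ref{vp}.
\end{remark}

\end{document}
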